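\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}

\begin{document}
\title[Singularity categories and radical square zero]
{A direct computation of the singularity category of an algebra with radical square zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.-W. Chen identified the singularity category of an artin algebra with radical square zero with the category of finitely generated projective modules over a von Neumann regular algebra, and determined when it is Hom-finite. We give short proofs of these results. Morphisms are computed straight from the calculus of fractions, without stable categories or the Keller--Vossieck theorem, and Hom-finiteness is decided by counting simple summands.
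\end{abstract}

\maketitle

\section{Introduction}

We work over a commutative artinian ring $R$; linearity over $R$ is understood throughout. A category is \emph{Hom-finite} if its Hom modules have finite length over $R$.

Let $A$ be an artin $R$-algebra, and let $\Db(A)$ be the bounded derived category of finitely generated left $A$-modules. Its objects isomorphic to bounded complexes of finitely generated projective modules are called \emph{perfect}. The Verdier quotient of $\Db(A)$ by the perfect complexes is the \emph{singularity category} $\Dsg(A)$ of \cite{Buc, Or04}. We write $q\colon \Db(A)\to\Dsg(A)$ for the quotient functor.

Suppose that the Jacobson radical $\rr$ of $A$ satisfies $\rr^2=0$. In this case Chen \cite{Ch11} described $\Dsg(A)$ completely. Our purpose is to give a simpler proof of his description, which is Theorem B below, and of the two theorems that accompany it.

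Put $E=A/\rr$, and identify $E$-modules with semisimple $A$-modules. They carry the endofunctor $T=\rr\otimes_E-$, and $T^iE$ is the tensor power $\rr^{\otimes i}$. For $n\in\mathbb{Z}$ set
$$K^n=K^n(A)=\varinjlim_{i\geq \max\{0,n\}}\Hom_E(T^iE,T^{i-n}E),$$
with transition maps $f\mapsto Tf$. Composition of representatives turns $\bigoplus_n K^n$ into a graded algebra. Its component $\Gamma=\Gamma(A)=K^0$ is a direct limit of semisimple algebras, and so is von Neumann regular. Each $K^n$ is a $\Gamma$-$\Gamma$-bimodule, and multiplication gives bimodule maps $\phi^{n,m}\colon K^n\otimes_\Gamma K^m\to K^{n+m}$. A bimodule is \emph{invertible} if tensoring with it is an auto-equivalence of the module category.

\vskip 5pt
\noindent{\bf Theorem A.}\; \emph{If $\rr^2=0$, then every $\phi^{n,m}$ is an isomorphism and every bimodule $K^n$ is invertible.}
\vskip 5pt

Thus $\Sigma_A=-\otimes_\Gamma K^1$ is an auto-equivalence of the category $\proj\Gamma$ of finitely generated projective right $\Gamma$-modules.

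\vskip 5pt
\noindent{\bf Theorem B.}\; \emph{If $\rr^2=0$, then $\proj\Gamma$ has exactly one triangulated structure with shift functor $\Sigma_A$, and there is a triangle equivalence
$$\Dsg(A)\simeq(\proj\Gamma,\Sigma_A)$$
taking $q(A/\rr)$ to $\Gamma$.}
\vskip 5pt

The vertices of the \emph{valued quiver} $Q_A$ are the isomorphism classes of simple modules. It has an arrow $S\to S'$ when $\Ext^1_A(S,S')\neq 0$. This arrow has valuation $(a,b)$, where $a$ and $b$ are the dimensions of $\Ext^1_A(S,S')$ over $\End_A(S')$ and $\End_A(S)^{\rm op}$, respectively. The valuation $(1,1)$ is \emph{trivial}. \emph{Adjoining a source} (or \emph{sink}) means adding a new vertex and some valued arrows from it to (or to it from) the old vertices.

\vskip 5pt
\noindent{\bf Theorem C.}\; \emph{If $\rr^2=0$, then the following conditions are equivalent:
\begin{enumerate}
\item $\Dsg(A)$ is Hom-finite;
\item $\Gamma$ is semisimple;
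\item $Q_A$ arises from a disjoint union of trivially valued oriented cycles by successively adjoining sources or sinks.
\end{enumerate}}
\vskip 5pt

\noindent The union in (3) may be empty, and the zero algebra counts as semisimple.

The proof in \cite{Ch11} rests on the theorem of Keller and Vossieck \cite{KV}, which identifies $\Dsg(A)$ with the stabilization of the stable module category. The recent treatment \cite{Ch25}, which proves that theorem in detail, also passes through the stabilization. For algebras given by a quiver over a field, there are descriptions by graded modules \cite{Smi}, and proofs by Koszul duality and differential graded methods \cite{CY, KY}.

We use none of this machinery. For semisimple modules $X$ and $Y$, the denominator of any fraction $X\to W\leftarrow Y$ can be replaced by the canonical morphism $Y\to T^iY[i]$, for large $i$. The numerator then lies in $\Ext_A^i(X,T^iY)$, and this group is exactly $\Hom_E(T^iX,T^iY)$. So the direct limits above appear at once, and maps factoring through projective modules never enter. The same computation shows that every morphism in $\Dsg(A)$ splits, which accounts for both the idempotents and the triangles. Theorem A, deduced in \cite{Ch11} from the equivalence, is proved beforehand in a few lines. For Theorem C, one counting formula replaces the singular equivalences for one-point extensions and coextensions, the cyclicization of an algebra, and the theory of self-injective algebras.

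Several ideas are borrowed. Taking a limit over the syzygies of the second variable is in the spirit of Mislin's complete cohomology \cite{Mis}; a differential graded version is used in \cite{CW21}. The role of $T$ as the syzygy functor, the descending chain in the proof of Theorem A, and Lemmas \ref{lem:objects} and \ref{lem:unique} occur in \cite{Ch11}. The link between such chains and strongly graded rings \cite{Dad} is made in \cite[Section 3]{CW25}. Section 4 keeps from \cite{Ch11} the cyclic-like vertices and the idea of watching syzygies and orthogonal idempotents grow. Whatever we need from these sources is proved below.

Section 2 contains three elementary lemmas. Theorems A and B are proved in Section 3, and Theorem C in Section 4. Our references are \cite{ARS} for artin algebras and \cite{Har66, Ver} for triangulated categories.

\section{Preliminaries}

In this section, $A$ is any artin algebra. All $A$-modules are finitely generated and are regarded as complexes concentrated in degree zero.

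Call a morphism in $\Db(A)$ a \emph{denominator} if its cone is perfect. The construction of the Verdier quotient gives the following facts; see \cite[I.3]{Har66} or \cite[II.2]{Ver}.
\begin{enumerate}
\item[(V1)] The functor $q$ inverts denominators. Each morphism $q(U)\to q(V)$ equals $q(s)^{-1}q(h)$ for some $h\colon U\to W$ and some denominator $s\colon V\to W$.
\item[(V2)] If $q(f)=0$, then $sf=0$ for some denominator $s$.
\end{enumerate}
We omit $q$ from the notation when the ambient category is specified.

\begin{lem}\label{lem:absorb}
Let $s\colon V\to W$ be a denominator. For all large $i$, every morphism $V\to M[i]$ in $\Db(A)$, with $M$ any module, factors through $s$.
\end{lem}

\begin{proof}
Take an exact triangle $C\to V\stackrel{s}{\to}W\to C[1]$ with $C$ a bounded complex of projective modules. Morphisms $C\to M[i]$ are represented by chain maps, so they vanish once $C^{-i}=0$.
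\end{proof}

\begin{lem}\label{lem:objects}
Each object of $\Dsg(A)$ is isomorphic to a shift of a submodule of $\rr P$, for some projective module $P$.
\end{lem}

\begin{proof}
Represent the object by a bounded above complex $C$ of projective modules, and choose $n$ with $H^i(C)=0$ for $i<-n$. The subcomplex $C^{>-n}$ is perfect, and the quotient $C^{\leq -n}$ is quasi-isomorphic to $M[n]$ for a module $M$. If $N\subseteq \rr P$ is the kernel of a projective cover $P\to M$, then $C\simeq M[n]\simeq N[n+1]$ in $\Dsg(A)$.
\end{proof}

A morphism in an additive category \emph{splits} if it is isomorphic, as an arrow, to a direct sum $(M\to 0)\oplus\Id_I\oplus(0\to N)$. Every map between semisimple modules splits, and additive functors preserve this property.

\begin{lem}\label{lem:unique}
An additive category in which all morphisms split has at most one triangulated structure with a given shift functor.
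\end{lem}

\begin{proof}
In any such structure, the rotations of the triangles $I\stackrel{\Id}{\to}I\to 0\to I[1]$ are exact, and so are their finite direct sums. Up to isomorphism, every morphism is the first arrow of one of these sums. An exact triangle is determined up to isomorphism by its first arrow, so there are no other exact triangles.
\end{proof}

\section{Algebras with radical square zero}

From now on $\rr^2=0$. In this section, we first prove Theorem A, then compute the morphisms in $\Dsg(A)$, and finally deduce Theorem B.

\begin{proof}[Proof of Theorem A]
The module $TE$ is a direct summand of some $E^t$, so $T^{i+1}E=T^i(TE)$ is a direct summand of $(T^iE)^t$. Hence the finite set of isomorphism classes of simple summands of $T^iE$ decreases with $i$, and is eventually constant. Fix $n\in\mathbb{Z}$. For large $i$, it follows that $T^iE$ is a direct summand of a finite sum of copies of $T^{i+n}E$. The components of the projection and the inclusion yield a finite sum
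\begin{equation}\label{eq:unit}
1=\sum_k a_kb_k,\qquad a_k\in K^n,\quad b_k\in K^{-n}.
\end{equation}
The map $z\mapsto\sum_k a_k\otimes b_kz$ is inverse to $\phi^{n,m}$. Indeed, $\sum_k a_kb_kz=z$; and for $x\in K^n$ and $y\in K^m$ we have $b_kx\in\Gamma$, whence $\sum_k a_k\otimes b_kxy=x\otimes y$. In particular, $K^n\otimes_\Gamma K^{-n}\simeq\Gamma\simeq K^{-n}\otimes_\Gamma K^n$ as bimodules, so $K^n$ is invertible.
\end{proof}

Let $X$ be a semisimple module and $\pi\colon P\to X$ its projective cover. The kernel of $\pi$ is
$$\rr P\simeq\rr\otimes_AP\simeq\rr\otimes_E(P/\rr P)\simeq TX,$$
where $ap$ corresponds to $a\otimes\pi(p)$. We obtain an exact triangle in $\Db(A)$
\begin{equation}\label{eq:triangle}
TX\longrightarrow P\longrightarrow X\stackrel{\theta_X}{\longrightarrow}TX[1].
\end{equation}
Set $\theta^0_X=\Id_X$ and $\theta_X^{i+1}=\theta_{T^iX}[i]\circ\theta^i_X$. The morphisms $\theta^i_X\colon X\to T^iX[i]$ are composites of denominators, so they are invertible in $\Dsg(A)$.

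If $f\colon X\to Y$ is a map of semisimple modules, any lift of $f$ to the projective covers sends $ap$ to $a$ times the image of $p$, and so restricts to $Tf$ on the kernels. Therefore $\theta_Y\circ f=(Tf)[1]\circ\theta_X$, and by iteration
\begin{equation}\label{eq:natural}
\theta^i_Y\circ f=(T^if)[i]\circ\theta^i_X .
\end{equation}

\begin{lem}\label{lem:ext}
For semisimple modules $X,Y$ and $i\geq 0$, the assignment $f\mapsto f[i]\circ\theta^i_X$ is a bijection $\Hom_E(T^iX,Y)\to\Hom_{\Db(A)}(X,Y[i])$.
\end{lem}

\begin{proof}
The case $i=0$ is clear. For $i\geq 1$, the triangle \eqref{eq:triangle} gives an exact sequence of Hom modules in $\Db(A)$
$$\Hom(P[1],Y[i])\longrightarrow\Hom(TX[1],Y[i])\xrightarrow{-\circ\theta_X}\Hom(X,Y[i])\longrightarrow 0.$$
Its first map is zero: for $i\geq 2$ the source vanishes, and for $i=1$ every map $P\to Y$ kills $\rr P$. Since $\theta^i_X=\theta^{i-1}_{TX}[1]\circ\theta_X$, the result follows by induction.
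\end{proof}

Let $X,Y$ be semisimple and $n\in\mathbb{Z}$. To a map $f\colon T^iX\to T^{i-n}Y$ we attach the following morphism in $\Dsg(A)$:
\begin{equation}\label{eq:bracket}
\langle f\rangle\colon\ X\xrightarrow{\ \theta^i_X\ }T^iX[i]\xrightarrow{\ f[i]\ }T^{i-n}Y[i]\xrightarrow{(\theta_Y^{i-n}[n])^{-1}}Y[n].
\end{equation}
By \eqref{eq:natural} we have $\langle Tf\rangle=\langle f\rangle$. For a map $g\colon T^{i+m}Z\to T^iX$ with $Z$ semisimple, cancelling $\theta^i_X[m]$ against its inverse gives
\begin{equation}\label{eq:product}
\langle f\circ g\rangle=\langle f\rangle[m]\circ\langle g\rangle .
\end{equation}

The next proposition is the heart of the argument.

\begin{prop}\label{prop:hom}
For semisimple modules $X,Y$ and $n\in\mathbb{Z}$, the assignment $f\mapsto\langle f\rangle$ induces an isomorphism
$$\varinjlim_i\Hom_E(T^iX,T^{i-n}Y)\stackrel{\sim}{\longrightarrow}\Hom_{\Dsg(A)}(X,Y[n]).$$
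\end{prop}

\begin{proof}
By (V1), a morphism $u\colon X\to Y[n]$ is a fraction $s^{-1}h$, with $h\colon X\to W$ and a denominator $s\colon Y[n]\to W$. For large $i$, Lemma \ref{lem:absorb} gives $t\colon W\to T^{i-n}Y[i]$ with $ts=\theta_Y^{i-n}[n]$. By Lemma \ref{lem:ext}, $th=f[i]\circ\theta^i_X$ for some $f\colon T^iX\to T^{i-n}Y$. Then $u=(ts)^{-1}(th)=\langle f\rangle$. This proves surjectivity.

If $\langle f\rangle=0$, then $q(f)=0$, so $sf=0$ for a denominator $s$ by (V2). For large $k$, the morphism $\theta^k_{T^{i-n}Y}$ factors through $s$ by Lemma \ref{lem:absorb}. Hence
$$(T^kf)[k]\circ\theta^k_{T^iX}=\theta^k_{T^{i-n}Y}\circ f=0$$
in $\Db(A)$, and Lemma \ref{lem:ext} gives $T^kf=0$. This proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $G=q(E)$. By Proposition \ref{prop:hom} we identify $K^n$ with $\Hom_{\Dsg(A)}(G,G[n])$. By \eqref{eq:product}, the product of $a\in K^n$ and $b\in K^m$ becomes $a[m]\circ b$; in particular, $\Gamma=\End_{\Dsg(A)}(G)$. Consider the functor to right $\Gamma$-modules
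$$\Psi=\Hom_{\Dsg(A)}(G,-),\qquad \Psi(G)=\Gamma.$$

Since $\rr^2=0$, Lemma \ref{lem:objects} shows that every object of $\Dsg(A)$ is isomorphic to a shifted semisimple module. This has two consequences.
\begin{enumerate}
\item[(a)] \emph{Every object is a direct summand of some $G^t$.} A shifted semisimple module is a summand of some $G[n]^t$. Moreover, \eqref{eq:unit} reads $\Id_{G[n]}=\sum_k a_k\circ b_k[n]$, so $G[n]$ is a summand of a finite sum of copies of $G$.
\item[(b)] \emph{Every morphism splits.} Up to isomorphism and shift it is some $\langle f\rangle$, by Proposition \ref{prop:hom}. By \eqref{eq:bracket} this is isomorphic to $f[i]$, and $f$ is a map of semisimple modules.
\end{enumerate}

By (a), $\Psi$ takes values in $\proj\Gamma$. For objects $U,V$, consider the natural maps
\begin{gather*}
\Hom_{\Dsg(A)}(U,V)\longrightarrow\Hom_\Gamma(\Psi U,\Psi V),\qquad u\mapsto\Psi(u),\\
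\Psi(U)\otimes_\Gamma K^1\longrightarrow\Psi(U[1]),\qquad u\otimes a\mapsto u[1]\circ a .
\end{gather*}
Both are bijective for $U=G$, hence for all $U$ by (a). So $\Psi$ is fully faithful, and $\Sigma_A\circ\Psi\simeq\Psi\circ[1]$.

Any module in $\proj\Gamma$ is the image of an endomorphism of some $\Gamma^t$, that is, of $\Psi(u)$ for an endomorphism $u$ of $G^t$. By (b), $u\simeq(M\to 0)\oplus\Id_I\oplus(0\to N)$, so this image is isomorphic to $\Psi(I)$. Thus $\Psi$ is an equivalence onto $\proj\Gamma$.

Transporting the exact triangles along $\Psi$ gives a triangulated structure on $\proj\Gamma$ with shift functor $\Sigma_A$, for which $\Psi$ is a triangle equivalence. It is the only such structure by (b) and Lemma \ref{lem:unique}.
\end{proof}

\begin{rem}
These proofs of Theorems A and B apply without change to any left artinian ring with radical square zero, which is the generality of \cite{Ch25}.
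\end{rem}

\section{Hom-finiteness of singularity categories}

In this section, we prove Theorem C by comparing its conditions with the boundedness of a sequence of integers.

Write $[X:S]$ for the multiplicity of a simple module $S$ in a semisimple module $X$. Lemma \ref{lem:ext} gives $\Ext^1_A(S,S')\simeq\Hom_E(TS,S')$ as $\End_A(S')$-modules. So $Q_A$ has an arrow $S\to S'$ exactly when $[TS:S']>0$, and this multiplicity is the first entry of the valuation. Consequently, the simple summands of $T^iS$ are the ends of the paths of length $i$ starting at $S$.

Call $S$ \emph{persistent} if $T^iS\neq 0$ for all $i$. As $Q_A$ is finite, this means that an infinite path starts at $S$. Let $w(X)$ be the number of persistent simple summands of $X$, counted with multiplicity, and set $w_i=w(T^iE)$.

\begin{lem}\label{lem:count}
The sequence $(w_i)$ is bounded if and only if condition {\rm (3)} of Theorem C holds.
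\end{lem}

\begin{proof}
Let $C$ be the full valued subquiver of $Q_A$ on the vertices that lie on a two-sided infinite path; these are the cyclic-like vertices of \cite{Ch11}. Adjoining or deleting a source or a sink does not affect such paths. In a finite quiver without sources and sinks, every vertex lies on one. Hence deleting sources and sinks for as long as possible always ends with $C$, and (3) says that $C$ is a disjoint union of trivially valued oriented cycles.

Let $i$ be at least the number of vertices of $Q_A$. Every path of length $i$ contains an oriented cycle, so the persistent simple summands of $T^iE$ are precisely the vertices of $C$. We have $w(TS)\geq 1$ if $S$ is persistent, and $w(TS)=0$ otherwise. Therefore
$$w_{i+1}-w_i=\sum_{S\in C}[T^iE:S]\,\bigl(w(TS)-1\bigr),$$
where each multiplicity is positive and each second factor is non-negative. So $(w_i)$ is bounded if and only if $w(TS)=1$ for all $S\in C$. A persistent successor of a vertex of $C$ lies in $C$. The last condition thus says that exactly one arrow of $C$ starts at each vertex of $C$, and that its valuation has the form $(1,b)$.

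This clearly follows from (3). Conversely, assume that it holds. Then $C$ has as many arrows as vertices, and each of its vertices receives an arrow of $C$. So $C$ is a disjoint union of oriented cycles. Write $\ell$ for length over $R$. An arrow $S\to S'$ with valuation $(1,b)$ satisfies
$$\ell(\End_A(S'))=\ell(\Ext^1_A(S,S'))=b\,\ell(\End_A(S)).$$
Multiplying these equations around a cycle shows that every $b$ equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\Gamma_i$ be the image of $\End_E(T^iE)$ in $\Gamma$. These semisimple subalgebras form an ascending chain with union $\Gamma$.

(1)$\Rightarrow$(2). The algebra $\Gamma\simeq\End_{\Dsg(A)}(q(E))$ has finite length over $R$, so it equals some $\Gamma_i$.

(2)$\Rightarrow$(3). Decompose $T^iE$ into simple modules. The projections onto the persistent summands are $w_i$ orthogonal idempotents, none of which is killed by a power of $T$. They remain nonzero in $\Gamma$, so $w_i$ is at most the length of the right $\Gamma$-module $\Gamma$. Now apply Lemma \ref{lem:count}.

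(3)$\Rightarrow$(1). Write $T^iE=U\oplus V$, where $U$ is the sum of the persistent simple summands and $V$ is the sum of the others. Then $\End_E(T^iE)=\End_E(U)\times\End_E(V)$, and a power of $T$ kills $V$. So $\Gamma_i$ is a quotient of $\End_E(U)$, and
$$\ell(\Gamma_i)\leq w_i^2\,\max_{S\text{ simple}}\ell(\End_A(S)).$$
By Lemma \ref{lem:count} these lengths are bounded, so $\Gamma$ has finite length over $R$. Then $\proj\Gamma$ is Hom-finite, and so is $\Dsg(A)$ by Theorem B.
\end{proof}

\end{document}
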